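\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ca}{C^{2,\alpha}_0(\overline{\Omega})}
\newcommand{\PP}[1]{(\mathbf{P}_{#1})}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[The Gel'fand branch on domains of first kind]
{On the Gel'fand branch on domains of first kind:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartolucci and Jevnikar proved that, on a planar domain of first kind, the branch of solutions
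of the Gel'fand problem through the origin is analytically parametrized by the mean field energy
and bends exactly once. We give a short proof of their theorem, based on one differentiation of
the equation and on the inequality $e^t\geq 1+t$. It needs no eigenfunction expansion, no
differential equation for the slope of the branch and no blow up analysis. The known uniqueness
and nondegeneracy theorem from which both proofs start is given a short proof as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\om\subset\R^2$ be a smooth bounded domain and fix $\alpha\in(0,1)$. We denote by
$\cS\subset\R\times\Ca$ the set of pairs $(\mu,v)$ which solve the Gel'fand problem
\begin{equation}\label{gel}
-\Delta v=\mu e^{v}\quad\text{in }\om,\qquad v=0\quad\text{on }\pa\om,
\end{equation}
by $\Gamma_\infty(\om)$ the connected component of $(0,0)$ in $\cS$, and by $\mu_\star(\om)$ the
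supremum of the values of $\mu$ for which \eqref{gel} is solvable.

The minimal solutions, which form the first part of $\Gamma_\infty(\om)$, are covered by the
classical theory (\cite{CR,KK}). Suzuki \cite{Suz} found a class of simply connected domains on
which the branch bends just once and then blows up as $\mu\to0^+$, as it does on a disk.
Building on \cite{Bar}, Bartolucci and Jevnikar \cite{BJ} described the whole branch by means of
a quantity which is monotone along it, the energy
\[
\mathbb{E}(\mu,v)=\frac{\ino ve^{v}}{2\mu\left(\ino e^{v}\right)^2}\quad(\mu\neq0),\qquad
\mathbb{E}(0,0)=E_0:=\frac{1}{2|\om|^2}\ino\ino G(x,y)\,dx\,dy,
\]
$G$ being the Dirichlet Green function of $\om$. Our aim is a short proof of their result.

\begin{theorem}[\cite{BJ}]\label{main}
Assume that $\om$ is of first kind {\rm(}Definition \ref{first}{\rm)}. Then $\mathbb{E}$ is a
bijection of $\Gamma_\infty(\om)$ onto $(0,+\infty)$, and its inverse
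$E\mapsto(\mu_\infty(E),v_\infty(E))\in\R\times\Ca$ is real analytic. Moreover:
\begin{itemize}
\item[$(i)$] $\mu_\infty(E)\to-\infty$ as $E\to0^+$, $\mu_\infty(E_0)=0$, and
$\mu_\infty(E)\to0^+$ as $E\to+\infty$;
\item[$(ii)$] problem \eqref{gel} has exactly one solution for $\mu=\mu_\star(\om)$. Its energy
$E_*$ satisfies $E_*>E_0$ and $\mu_\infty(E_*)=\mu_\star(\om)$, and $\frac{d\mu_\infty}{dE}$ is
positive on $(0,E_*)$, zero at $E_*$ and negative on $(E_*,+\infty)$.
\end{itemize}
\end{theorem}

As in \cite{SN,Suz,BJ}, we label the solutions by their \emph{mass} $\lm=\mu\ino e^v$. This leads
to the mean field equation
\[
-\Delta\psi=\rho:=\frac{e^{\lm\psi}}{Z}\quad\text{in }\om,\qquad\psi=0\quad\text{on }\pa\om,
\qquad Z:=\ino e^{\lm\psi}.\tag*{$\PP{\lm}$}
\]
If $\psi$ solves $\PP{\lm}$, then $(\mu,v)=(\lm/Z,\lm\psi)$ is a point of $\cS$ of mass $\lm$, and
every point of $\cS$ of mass $\lm$ is obtained in this way. With the notation
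$\av{f}=\ino\rho f$ and $f_0=f-\av{f}$, its energy is
\begin{equation}\label{energy}
\mathbb{E}(\mu,v)=\frac12\av{\psi}=\frac12\ino|\nabla\psi|^2 .
\end{equation}

\begin{definition}[\cite{CLMP,CCL,BL}]\label{first}
We say that $\om$ is of first kind when $\PP{8\pi}$ is not solvable.
\end{definition}

The proof in \cite{BJ} starts from the uniqueness and nondegeneracy of the solution of $\PP{\lm}$
for $0<\lm<8\pi$, quoted from \cite{Suz,CCL,BL} (Theorem A below). A spectral theory is then set
up for the nonlocal linearized operator, and the monotonicity of the energy is read off from
Fourier series. The sign of $d\mu/d\lm$ is determined by combining a conditional maximum principle
with an ordinary differential equation, found by differentiating the problem twice. The two ends
of the branch are handled by the microcanonical existence theorem of \cite{CLMP} and by blow up
estimates. The later treatment of singular weights in \cite{BJW} follows the same scheme, with a
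variational argument in place of \cite{CLMP}, and eigenfunction expansions are again the tool for
the energy in \cite{BGJWW}.

We start from Theorem A as well, and replace the remaining steps by three observations. First, the
derivative of the energy is a sum of two nonnegative terms, see \eqref{dE}. Second, \emph{any}
critical point of $\mu$ along the branch is the strict maximum point of $\mu$ on the whole of $\cS$.
This shows at once that there is only one critical point and that the critical value is
$\mu_\star(\om)$. The convexity argument behind it is the classical one for the uniqueness of the
extremal solution (cf.\ \cite{CR,KK}); the point is that it applies to every critical point, and
not only to the first one. Third, the ends of the branch are controlled by Jensen's inequality and
by the identity $(\log Z)'=2E+\lm E'$, which occurs in \cite{BJ} for another purpose.

Section \ref{sec:lin} recalls the known facts about $\PP{\lm}$ and Section \ref{sec:mono} deals
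with the energy. Theorem \ref{main} is proved in Section \ref{sec:thm}, up to one lemma which is
the subject of Section \ref{sec:lem}. The Appendix, which a reader who accepts Theorem A may skip,
derives that theorem from the Carleman--Nehari isoperimetric inequality. Thus the whole argument
rests on classical tools only.

\section{The linearized mean field equation}\label{sec:lin}

The linearization of $\PP{\lm}$ at a solution is $L\phi=-\Delta\phi-\lm\rho\phi_0$, with quadratic
form
\[
Q(\phi)=\ino|\nabla\phi|^2-\lm\av{\phi_0^2},\qquad\phi\in H^1_0(\om).
\]
We write $Q>0$ if $Q(\phi)>0$ for every $\phi\neq0$.

\begin{thmA}[\cite{Suz,CCL,BL}]
Let $\om$ be any smooth bounded domain and $0<\lm<8\pi$. Then $\PP{\lm}$ has exactly one solution,
and $Q>0$ at this solution.
\end{thmA}

We also need two standard facts.

\begin{lemma}\label{std}
$(i)$ Near a solution $(\lm,\psi)\in\R\times\Ca$ at which $Q>0$, the solutions of the mean field
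equation form the graph of a real analytic function of $\lm$.

$(ii)$ If $\lm_n\to\lm\in\R$ and $\psi_n$ are solutions of $\PP{\lm_n}$, bounded in $H^1_0(\om)$,
then a subsequence converges in $\Ca$ to a solution of $\PP{\lm}$.
\end{lemma}

\begin{proof}
$(i)$ The operator $L:\Ca\to C^\alpha(\overline\om)$ is an injective compact perturbation of the
isomorphism $-\Delta$. Hence it is invertible and the analytic implicit function theorem
(\cite{BT}) applies.

$(ii)$ By the Moser--Trudinger (\cite{Mos}) and Jensen inequalities, the densities $\rho_n$ are
bounded in $L^p(\om)$ for every $p<\infty$. The $L^p$ and Schauder estimates then bound $\psi_n$ in
$C^{2,\beta}(\overline\om)$ for $\alpha<\beta<1$.
\end{proof}

\begin{proposition}\label{curve}
For every $\lm<8\pi$ problem $\PP{\lm}$ has exactly one solution $\psi_\lm$, at which $Q>0$. The map
$\lm\mapsto\psi_\lm\in\Ca$ is real analytic.
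\end{proposition}

\begin{proof}
For $\lm\leq0$ it is obvious that $Q>0$. Problem $\PP{0}$ is linear, and for $\lm<0$ the solutions
are the critical points of $\frac12\ino|\nabla\psi|^2+\frac1{|\lm|}\log\ino e^{\lm\psi}$, which is
strictly convex and, by Jensen's inequality, coercive on $H^1_0(\om)$. Theorem A and
Lemma \ref{std}$(i)$ give the rest.
\end{proof}

\section{Monotonicity and limits of the energy}\label{sec:mono}

A prime denotes $d/d\lm$, and the subscript $\lm$ is often omitted. We put
\[
E_\lm=\frac12\ino|\nabla\psi_\lm|^2,\qquad u_\lm=\lm\psi_\lm,\qquad\eta=\psi',\qquad
z=u'=\psi+\lm\eta .
\]
Since $(\log Z)'=\av{z}$, we have $-\Delta\eta=\rho'=\rho z_0$, that is,
\begin{equation}\label{lin}
\ino\nabla\eta\cdot\nabla\phi=\av{z_0\phi_0}\qquad\text{for all }\phi\in H^1_0(\om).
\end{equation}
Moreover, by $\PP{\lm}$ and \eqref{energy},
\begin{equation}\label{logZ}
E'=\ino\nabla\eta\cdot\nabla\psi=\av{\eta},\qquad(\log Z)'=\av{\psi}+\lm\av{\eta}=2E+\lm E'.
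\end{equation}

\begin{proposition}\label{mono}
If $\om$ is of first kind, then $E'>0$ on $(-\infty,8\pi)$, and $\lm\mapsto E_\lm$ maps this
interval onto $(0,+\infty)$.
\end{proposition}

\begin{proof}
The choices $\phi=\psi$, $\phi=\eta$ and $\phi=z$ in \eqref{lin} give, respectively,
\[
E'=\av{\psi_0^2}+\lm\av{\psi_0\eta_0},\qquad Q(\eta)=\av{\psi_0\eta_0},\qquad
E'+\lm\ino|\nabla\eta|^2=\av{z_0^2}.
\]
Hence
\begin{equation}\label{dE}
E'=\av{\psi_0^2}+\lm Q(\eta)=\av{z_0^2}-\lm\ino|\nabla\eta|^2 .
\end{equation}
As $\psi=z-\lm\eta$ is not constant, the first expression is positive for $\lm\geq0$ and the
second one for $\lm<0$.

If $E_\lm$ remained bounded as $\lm\to8\pi^-$, Lemma \ref{std}$(ii)$ would produce a solution of
$\PP{8\pi}$. Thus $E_\lm\to+\infty$.

Finally, let $\delta=\inf_\lm2E_\lm\geq0$. By Jensen's inequality,
$e^{-2\lm E}=e^{-\lm\av{\psi}}\leq\av{e^{-\lm\psi}}=|\om|/Z$. For $\lm<0$ it follows that
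\[
|\lm|\ino(\delta-\psi_\lm)^+\leq\ino e^{|\lm|(2E-\psi_\lm)}=Ze^{-2\lm E}\leq|\om| .
\]
Since $E_\lm$ is increasing, along some sequence $\lm\to-\infty$ the functions $\psi_\lm$ converge
weakly in $H^1_0(\om)$ and strongly in $L^1(\om)$. The limit has zero trace and, by the last
estimate, is at least $\delta$ almost everywhere. Therefore $\delta=0$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:thm}

Set $\mu_\lm=\lm/Z$, so that $(\mu_\lm,u_\lm)$ is the only point of $\cS$ of mass $\lm<8\pi$. The
shape of the branch is decided by the following lemma, which we prove in the next section.

\begin{lemma}\label{key}
Suppose that $\mu_\lm'=0$ for some $\lm<8\pi$. Then $\mu<\mu_\lm$ for every $(\mu,v)\in\cS$ other
than $(\mu_\lm,u_\lm)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The curve $\{(\mu_\lm,u_\lm):\lm<8\pi\}$ is connected and contains $(0,0)$. It is the subset of
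$\cS$ where the mass is less than $8\pi$ and also, $\om$ being of first kind, the subset where the
mass is at most $8\pi$. Hence it is open and closed in $\cS$, and so it equals $\Gamma_\infty(\om)$.
By \eqref{energy} and Propositions \ref{curve} and \ref{mono}, the map
$\lm\mapsto\mathbb{E}(\mu_\lm,u_\lm)=E_\lm$ has a real analytic inverse
$(0,+\infty)\to(-\infty,8\pi)$, which has positive derivative and sends $E_0$ to $0$. This proves
the first assertion, and allows us to check $(i)$ and $(ii)$ in the variable $\lm$.

$(i)$ Clearly $\mu_\lm$ has the sign of $\lm$. For $\lm<0$ we have $u_\lm\leq0$, whence
$Z\leq|\om|$ and $\mu_\lm\leq\lm/|\om|\to-\infty$ as $\lm\to-\infty$. For $\lm\geq1$,
\eqref{logZ} gives $(\log Z)'\geq E'$. Since $E_\lm\to+\infty$ as $\lm\to8\pi^-$, we obtain
$Z\to+\infty$ and $\mu_\lm\to0^+$.

$(ii)$ By $(i)$ and Rolle's theorem, $\mu'_{\lm_*}=0$ for some $\lm_*\in(0,8\pi)$. By
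Lemma \ref{key}, $(\mu_{\lm_*},u_{\lm_*})$ is the only maximum point of $\mu$ on $\cS$. In view of
$(i)$, problem \eqref{gel} is then solvable precisely for $\mu\leq\mu_{\lm_*}$. Thus
$\mu_{\lm_*}=\mu_\star(\om)$, the solution for this value is unique, and its energy is
$E_*=E_{\lm_*}>E_0$. A second zero of $\mu'_\lm$ would give a second maximum point, of different
mass. Therefore $\mu'_\lm$ has a constant strict sign on each side of the maximum point $\lm_*$,
necessarily positive on the left and negative on the right.
\end{proof}

\section{The proof of Lemma \ref{key}}\label{sec:lem}

We differentiate $\mu_\lm Z=\lm$ and $-\Delta u=\mu_\lm e^{u}$. Since $\mu'_\lm=0$, we find
\begin{equation}\label{ker}
\lm\av{z}=1,\qquad-\Delta z=\mu_\lm e^{u}z=\lm\rho z .
\end{equation}
In particular $z\not\equiv0$ and $\ino|\nabla z|^2=\lm\av{z^2}$, so that $\lm$, $\mu_\lm$ and
$\av{z}$ are positive.

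We claim that $z>0$ in $\om$. Write $z=z^+-z^-$ with $z^\pm=\max\{\pm z,0\}$. Linear combinations
of $z^\pm$ are also used in \cite[Proposition 5.1]{BJ}; we need only the one with zero mean,
\[
\phi=\av{z^-}z^+-\av{z^+}z^- .
\]
Testing \eqref{ker} with $z^\pm$ gives $\ino|\nabla z^\pm|^2=\lm\av{(z^\pm)^2}$, and therefore
$Q(\phi)=\ino|\nabla\phi|^2-\lm\av{\phi^2}=0$. Since $Q>0$, we have $\phi=0$, and since
$\av{z^+}\geq\av{z}>0$, this forces $z^-=0$. The claim follows from the strong maximum principle.

Now let $(\mu,v)\in\cS$ and $w=v-u$. The identity $\ino z\Delta w=\ino w\Delta z$ reads
$\mu\ino ze^{v}=\mu_\lm\ino ze^{u}(1+w)$, that is,
\[
(\mu_\lm-\mu)\ino ze^{v}=\mu_\lm\ino ze^{u}\left(e^{w}-1-w\right).
\]
The right-hand side is positive unless $w\equiv0$, in which case $(\mu,v)=(\mu_\lm,u_\lm)$.
\qed

\section{Appendix}\label{sec:app}

Here we prove Theorem A. The route is that of \cite{Suz,CCL,BL}: an isoperimetric inequality of
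Bol type, then nondegeneracy, then continuation. Each of the three steps can be shortened.

We use the Carleman--Nehari inequality (\cite{Car,Neh}): if $D$ is the interior of a smooth Jordan
curve and $h\in C(\overline D)$ is harmonic in $D$, then
\begin{equation}\label{CN}
\Big(\int_{\pa U}e^{h/2}\,ds\Big)^2\geq4\pi\int_Ue^{h}
\end{equation}
for $U=D$. It follows for every smooth open set $U\Subset D$, because the interiors of the boundary
curves of $U$ lie in $D$ and cover $U$.

In the next two lemmas $\psi$ is any solution of $\PP{\lm}$ with $0\leq\lm<8\pi$. For a set
$A\subset\R^2$ and a finite union of curves $\gamma\subset\om$ we write
\[
m(A)=\int_{A\cap\om}\rho,\qquad\ell(\gamma)=\int_\gamma\sqrt{\rho}\,ds .
\]
The first lemma is a weak form of the Bol inequality of \cite{BL}, and we prove it by the harmonic
lifting argument of Bandle \cite{Ban} and Suzuki \cite{Suz}. The level sets in that argument never
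reach the holes of $\om$, so the case analysis of \cite{BL} is not needed.

\begin{lemma}\label{bol}
Every smooth open set $\omega\Subset\om$ satisfies
$\ell(\pa\omega)^2\geq4\pi\,m(\omega)(1-m(\omega))$.
\end{lemma}

\begin{proof}
Let $\gamma\subset\om$ be a smooth Jordan curve and $D$ its interior, which may contain holes of
$\om$. Let $h$ be harmonic in $D$ with $h=\log\rho$ on $\gamma$, and let $p=\log\rho-h$, so that
$-\Delta p=\lm\rho$ in $D\cap\om$. We have $\rho\geq1/Z$, with equality on $\pa\om$. Hence
$h\geq-\log Z$, and $p\leq0$ on the whole of $\pa(D\cap\om)$. Consequently
$U_t=\{p>t\}\Subset D\cap\om$ for $t>0$.

Put $M(t)=m(U_t)$. For every regular value $t>0$ of $p$, hence for a.e.\ $t>0$, the divergence
theorem, the Cauchy--Schwarz inequality and \eqref{CN} yield
\[
-\lm M\frac{dM}{dt}=\int_{\pa U_t}|\nabla p|\,\int_{\pa U_t}\frac{\rho}{|\nabla p|}
\geq\ell(\pa U_t)^2\geq4\pi e^{t}\int_{U_t}e^{h}.
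\]
We integrate over $t>0$, recalling that $M$ is nonincreasing, and use \eqref{CN} once more:
\[
\frac{\lm}{2}\,m(D)^2\geq4\pi\int_{D\cap\om}(\rho-e^{h})^+\geq4\pi m(D)-4\pi\int_De^{h}
\geq4\pi m(D)-\ell(\gamma)^2 .
\]
As $\lm<8\pi$, we conclude that $\ell(\gamma)^2\geq4\pi\,m(D)(1-m(D))$.

Now let $\gamma_j$ be the boundary curves of $\omega$ and $D_j$ their interiors. If $x\in\omega$ and
$y\notin\overline\omega$, then some $D_j$ contains exactly one of these two points. Integrating with
respect to $dm(x)\,dm(y)$ we get
\[
4\pi\,m(\omega)(1-m(\omega))\leq\sum_j4\pi\,m(D_j)(1-m(D_j))\leq\sum_j\ell(\gamma_j)^2
\leq\ell(\pa\omega)^2.\qedhere
\]
\end{proof}

The passage to an eigenvalue bound is usually made by symmetrization. We compute a double integral
in two ways instead.

\begin{lemma}\label{poinc}
For every $\phi\in H^1_0(\om)$ we have $\ino|\nabla\phi|^2\geq8\pi\av{\phi_0^2}$.
\end{lemma}

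\begin{proof}
By Rellich's theorem, the infimum $\kappa>0$ of $\ino|\nabla\phi|^2/\av{\phi_0^2}$ is attained at
some $\phi\neq0$, which is smooth in $\overline\om$ and solves $-\Delta\phi=\kappa\rho\phi_0$. Put
\[
N(t)=m(\{\phi>t\}),\qquad K(t)=\av{\phi_0\sgn(\phi-t)} .
\]
Note that $K(t)\geq0$, since it is also the mean of
$\phi_0\,[\sgn(\phi-t)-\sgn(\av{\phi}-t)]\geq0$. If $t\neq0$ is a regular value of $\phi$, then
\[
K(t)=2\int_{\{\phi>t\}}\rho\phi_0=-2\int_{\{\phi<t\}}\rho\phi_0 ,
\]
and one of the sets $\{\phi>t\}$, $\{\phi<t\}$ is relatively compact in $\om$. Applying
Lemma \ref{bol} and the divergence theorem to that set, we obtain
\[
4\pi N(t)(1-N(t))\leq\int_{\{\phi=t\}}|\nabla\phi|\,\int_{\{\phi=t\}}\frac{\rho}{|\nabla\phi|}
=\frac{\kappa}{2}\,K(t)\int_{\{\phi=t\}}\frac{\rho}{|\nabla\phi|}.
\]
By Sard's theorem and the coarea formula, $8\pi\int_\R N(1-N)\,dt\leq\kappa\av{K(\phi)}$. On the
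other hand, by Fubini's theorem and the symmetry between $x$ and $y$,
\begin{align*}
\int_\R N(1-N)\,dt&=\frac12\iint|\phi(x)-\phi(y)|\,dm(x)\,dm(y)\\
&=\iint\phi_0(x)\sgn(\phi(x)-\phi(y))\,dm(x)\,dm(y)=\av{K(\phi)} .
\end{align*}
This number is positive, so $\kappa\geq8\pi$.
\end{proof}

The explicit constant provides the a priori bound for the continuation, with no appeal to blow up
analysis.

\begin{proof}[Proof of Theorem A]
By Lemma \ref{poinc}, $Q>0$ at every solution with $0\leq\lm<8\pi$. By Lemma \ref{std}$(i)$, each
such solution lies on a locally unique analytic curve $\lm\mapsto\psi$, and differentiation along
this curve gives \eqref{lin}. Write $\|\phi\|^2=\ino|\nabla\phi|^2$. Taking $\phi=\eta$ in
\eqref{lin} and using Lemma \ref{poinc}, we find
\[
8\pi\|\eta\|^2=8\pi\av{z_0\eta_0}\leq\|z\|\,\|\eta\|\leq(\|\psi\|+\lm\|\eta\|)\,\|\eta\|,
\]
whence $\|\psi'\|\leq\|\psi\|/(8\pi-\lm)$. By Gronwall's lemma, $\|\psi\|$ remains bounded as long as
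$\lm\geq0$ stays away from $8\pi$. The two parts of Lemma \ref{std} then show that the curve extends
to the whole of $[0,8\pi)$. Two such curves agree on an open and closed subset of $[0,8\pi)$. Since
$\PP{0}$ has exactly one solution, there is exactly one curve.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban} C. Bandle, \emph{Isoperimetric Inequalities and Applications}, Pitman, Boston, 1980.

\bibitem{Bar} D. Bartolucci, \emph{Global bifurcation analysis of mean field equations and the
Onsager microcanonical description of two-dimensional turbulence}, Calc. Var. Partial Differential
Equations \textbf{58} (2019), Paper No. 18.

\bibitem{BGJWW} D. Bartolucci, G. Gu, A. Jevnikar, J. Wei, R. Wu, \emph{Qualitative bifurcation
diagram for Grad--Shafranov type equations}, arXiv:2607.26861.

\bibitem{BJ} D. Bartolucci, A. Jevnikar, \emph{On the global bifurcation diagram of the Gelfand
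problem}, Anal. PDE \textbf{14} (2021), 2409--2426; arXiv:1901.06700.

\bibitem{BJW} D. Bartolucci, A. Jevnikar, R. Wu, \emph{On the global bifurcation diagram of the
equation $-\Delta u=\mu|x|^{2\alpha}e^u$ in dimension two}, arXiv:2306.16990.

\bibitem{BL} D. Bartolucci, C.S. Lin, \emph{Existence and uniqueness for mean field equations on
multiply connected domains at the critical parameter}, Math. Ann. \textbf{359} (2014), 1--44.

\bibitem{BT} B. Buffoni, J. Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton
University Press, 2003.

\bibitem{CLMP} E. Caglioti, P.L. Lions, C. Marchioro, M. Pulvirenti, \emph{A special class of
stationary flows for two-dimensional Euler equations: a statistical mechanics description. II},
Comm. Math. Phys. \textbf{174} (1995), 229--260.

\bibitem{Car} T. Carleman, \emph{Zur Theorie der Minimalfl\"achen}, Math. Z. \textbf{9} (1921),
154--160.

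\bibitem{CCL} S.Y.A. Chang, C.C. Chen, C.S. Lin, \emph{Extremal functions for a mean field equation
in two dimension}, in: Lectures on Partial Differential Equations, New Stud. Adv. Math. \textbf{2},
Int. Press, Somerville, MA, 2003, 61--93.

\bibitem{CR} M.G. Crandall, P.H. Rabinowitz, \emph{Some continuation and variational methods for
positive solutions of nonlinear elliptic eigenvalue problems}, Arch. Rational Mech. Anal.
\textbf{58} (1975), 207--218.

\bibitem{KK} J.P. Keener, H.B. Keller, \emph{Positive solutions of convex nonlinear eigenvalue
problems}, J. Differential Equations \textbf{16} (1974), 103--125.

\bibitem{Mos} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J.
\textbf{20} (1971), 1077--1092.

\bibitem{Neh} Z. Nehari, \emph{On the principal frequency of a membrane}, Pacific J. Math.
\textbf{8} (1958), 285--293.

\bibitem{Suz} T. Suzuki, \emph{Global analysis for a two-dimensional elliptic eigenvalue problem with
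the exponential nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{9} (1992),
367--397.

\bibitem{SN} T. Suzuki, K. Nagasaki, \emph{On the nonlinear eigenvalue problem
$\Delta u+\lambda e^u=0$}, Trans. Amer. Math. Soc. \textbf{309} (1988), 591--608.

\end{thebibliography}

\end{document}
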